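\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Yb}{\bar Y}
\newcommand{\Yh}{\hat Y}
\newcommand{\Vh}{\hat V}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{\bf Design-calibrated Approximate Bayesian Survey Estimation with Any Number of Auxiliary Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The approximate Bayesian regression estimator of Sugasawa and Kim is justified for a fixed number $p$ of auxiliary variables, and its coverage can tend to zero once $p$ exceeds the square root of the sample size $n$. We construct a leave-one-out version whose credible intervals are asymptotically valid under the sampling design for every $p$. For Poisson, simple random and rejective sampling, the only assumption on the population is a bounded fourth moment of the study variable. No outcome model, sparsity, condition on the covariates or consistency of the fitted model is needed. Log-concave priors with bounded fitted values need no adjustment, and for Poisson sampling of a bounded variable we obtain the optimal Wasserstein rate $n^{-1/2}$. An arbitrary prior, such as the horseshoe, can fail without adjustment, but is covered after a vanishing tilt and averaging over subsamples.
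\end{abstract}

\noindent{\it Keywords:} Design-based inference; Generalized regression estimation; Leave-one-out; Shrinkage prior; Stein's method

\section{Introduction}

Regression estimation uses auxiliary variables to gain precision while leaving inference to the sampling design. Building on Wang et al.\ (2018), Sugasawa and Kim (2019) gave it an approximate Bayesian form that accommodates shrinkage priors. Their Theorems 1 and 2 state that the posterior of the population mean approaches a normal law centered at the ordinary or regularized regression estimator, so that credible intervals are asymptotically confidence intervals. Both theorems hold the number $p$ of auxiliary variables fixed, although the method is intended for large $p$.

Later work has relaxed this restriction in frequentist settings. Ta et al.\ (2020) and Chauvet and Goga (2022) give growth conditions under which regression estimators behave like a difference estimator. An et al.\ (2026) obtain such an equivalence for cross-fitted learners whose predictions converge to a fixed target. Bouhadra and Dagdoug (2026) study the bias of variance estimators when $p$ is a fraction of the sample size $n$, under a linear superpopulation model. For randomized experiments, design-based normality of corrected least squares holds, up to logarithms, for $p=o(n^{2/3})$ (Lei and Ding, 2021), $p=o(n^{3/4})$ (Chiang et al., 2023) and $p=o(n^{1-\eta})$ for any fixed $\eta>0$ (Song, 2025). Lu et al.\ (2025) reach $p$ proportional to $n$, under conditions on leverages and outcomes, for an estimator built on the population Gram matrix.

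When $p$ is comparable to $n$ or larger, fitted values typically keep fluctuating with the sample, and no difference estimator approximates the regression estimator. Leaving each unit out of its own prediction removes the bias (Wager et al., 2016; Wu and Gagnon-Bartsch, 2018; Abadie et al., 2025). It leaves a covariance term between units, which appears in the variance formulas of the last two papers and need not be negligible. Such terms have been studied for independent observations by Jiang et al.\ (2025) under a Gaussian design, by Fava (2026) under a locality condition, and for cross-validation in arXiv:2612.41595.

In this paper, we estimate that term from leave-two-out predictions and prove a design-based limit theorem that retains it. The resulting approximate posterior is calibrated for every $p$ and every covariate matrix, under unequal and possibly informative selection probabilities. Theorem 1 treats log-concave priors and gives a rate. Theorem 3 treats all priors. Theorem 2 treats the linear regression estimator without any truncation, under a condition that can hold throughout $\lim p/n<1$ and, with a ridge penalty, for $p\ge n$. To our knowledge, design-based normality with consistent variance estimation was not known in these settings.

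The proofs combine integration by parts for Bernoulli variables (Privault, 2008) with Stein's method, in the spirit of Chatterjee (2009) and Bellec and Zhang (2021). The treatment of general priors draws on stability through regularization (Bousquet and Elisseeff, 2002), stability through bagging (Soloff et al., 2024), and the penalization of mean predictions in $Q$-aggregation (Dai et al., 2012).

Section 2 gives the setup and shows why the original posterior has to be changed. Section 3 introduces the leave-one-out posterior, Section 4 extends it to general priors, and Section 5 discusses efficiency. Section 6 lists what remains open. Proofs are in the Supplementary Material.

\section{Basic setup}

The population $U=\{1,\dots,N\}$ carries fixed values $(x_j,y_j)$ with $x_j\in\mathbb R^p$ known, and the target is $\Yb=N^{-1}\sum_jy_j$. Let $A$ be the sample and $I_j=1\{j\in A\}$. Under Poisson sampling the $I_j$ are independent with means $\pi_j$, and we put
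$$n=\sum_{j\in U}\pi_j,\qquad d=\sum_{j\in U}\pi_j(1-\pi_j).$$
Rejective sampling is Poisson sampling conditioned on $|A|=n$ (H\'ajek, 1964), and $\pi_j$ then denotes the Poisson parameter. Equal parameters give simple random sampling without replacement.

We consider an arbitrary sequence of populations with $n\to\infty$. The following conditions hold for a fixed constant $C_0$.
\begin{itemize}
\item[(C1)] The design is Poisson or rejective, with $C_0^{-1}\le N\pi_j/n\le C_0$ and $\pi_j\le1-C_0^{-1}$.
\item[(C2)] $N^{-1}\sum_jy_j^4\le C_0$.
\end{itemize}
The $\pi_j$ may depend on the $y_j$, and $n/N$ may tend to zero.

A working model consists of fitted values $m_j(\beta)$, losses $\ell_j(\beta)$ and a prior probability measure $\Pi$, none of which depends on the sample. The usual choice of loss is $\ell_j=a_j\{y_j-m_j(\beta)\}^2/2$ with design weights $a_j=n/(N\pi_j)$. For $B\subset U$, the working posterior is
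$$\Pi_B({\rm d}\beta)\propto\exp\Big\{-\sum_{j\in B}\ell_j(\beta)\Big\}\Pi({\rm d}\beta).$$
Unlike a normal approximation to the law of the least squares estimator, this is defined when $p>n$.

The following example shows that the posterior of Sugasawa and Kim (2019) cannot itself be calibrated in high dimensions.

\begin{example}
Take $p+1$ cells of $2k$ units each, with an intercept and $p$ cell indicators as covariates. In each cell, $k$ units have $(y_j,\pi_j)=(1,1/2)$ and $k$ have $(y_j,\pi_j)=(0,1/4)$. Use Poisson sampling. If $\sqrt n\ll p\ll n/\log n$, then the coverage of their equal-tailed credible interval with flat priors tends to zero.
\end{example}

\section{Leave-one-out approximate Bayesian estimation}

Let $\hat m_j(B)$ be a prediction of $y_j$ computed from the units in $B$. In this section it is the posterior mean $\hat m_j(B)=\int m_j\,{\rm d}\Pi_B$. Define
\begin{equation}\label{est}
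\Yh=\frac1N\sum_{j\in U}\Big[\hat m_j(A\sm j)+\frac{I_j}{\pi_j}\{y_j-\hat m_j(A\sm j)\}\Big].
\end{equation}
With $\nu_i=n(1-\pi_i)/(N\pi_i)$, put
\begin{equation}\label{scores}
s_i=\nu_i\{y_i-\hat m_i(A\sm i)\},\qquad
M_{ij}=\nu_i\{\hat m_i(A\sm\{i,j\})-\hat m_i(A\sm i)\},
\end{equation}
so that $M_{ii}=0$, and
\begin{equation}\label{V}
V=\sum_{i\in A}\frac{s_i^2}{1-\pi_i}+\sum_{i,j\in A}M_{ij}M_{ji}.
\end{equation}
The second sum measures the mutual influence of pairs of sampled units. Under Poisson sampling, $\Yh$ and $V/n^2$ are exactly unbiased for $\Yb$ and $\Var(\Yh)$, whatever the predictor (Lemma S1).

Let $W=V$ for Poisson sampling and $W=V-(\sum_{i\in A}s_i)^2/d$ for rejective sampling. With a flat prior on $\Yb$, our approximate posterior is
\begin{equation}\label{post}
\Yb\mid\text{sample}\ \sim\ N(\Yh,\Vh),\qquad \Vh=n^{-2}\max(W,\ n/\log n).
\end{equation}
The lower limit guards against degenerate populations. It is inactive in the usual case where the variance is of order $1/n$.

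We call (\ref{post}) \emph{calibrated} if the following two statements hold under the sampling design.
\begin{itemize}
\item[(i)] For each $\alpha\in(0,1)$, the equal-tailed credible interval of level $1-\alpha$ covers $\Yb$ with probability at least $1-\alpha-o(1)$.
\item[(ii)] If $\Pr(W\ge n/\log n)\to1$, then $\Vh/v_n\to1$ in probability for some constants $v_n$, and $(\Yh-\Yb)/\Vh^{1/2}\to N(0,1)$ in distribution. The coverage then tends to $1-\alpha$.
\end{itemize}

\begin{theorem}
Assume (C1) and (C2). Let $m_j(\beta)=m(x_j^t\beta)$ and $\ell_j(\beta)=L_j(x_j^t\beta)$, where on $[-C_0,C_0]$
$$|m|,\ |m'|,\ |L_j'|\le C_0,\qquad L_j''\ge C_0^{-1}.$$
Let $\Pi$ be log-concave and supported on $\{\beta:\max_j|x_j^t\beta|\le C_0\}$. Then (\ref{post}) is calibrated, for any $p$ and any $x_1,\dots,x_N$.

If in addition the design is Poisson and $\max_j|y_j|\le C_0$, then, with $v=\Var(\Yh)>0$,
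\begin{equation}\label{rate}
d_{\rm W}\Big(\frac{\Yh-\Yb}{\sqrt v},\,N(0,1)\Big)\le\frac{C}{(nv)^{3/2}\sqrt n},\qquad \Var(V/n)\le\frac Cn,
\end{equation}
where $d_{\rm W}$ is the Wasserstein-1 distance and $C$ depends only on $C_0$.
\end{theorem}

The order $n^{-1/2}$ cannot be improved, since a point-mass prior, equal probabilities and binary $y$ make $\Yh$ a rescaled binomial variable. Because the sequence of populations is arbitrary, (i) holds uniformly over all populations satisfying (C1) and (C2).

\begin{remark}
The conditions on $m$, $L_j$ and $\Pi$ restrict the procedure, which the analyst chooses. They allow linear and logistic models with uniform, Gaussian, Laplace or elastic net priors, restricted to the convex set where the linear predictors are bounded. An unbounded $y_j$ can be winsorized inside $L_j$ while its actual value is kept in (\ref{est}) and (\ref{scores}). All the leave-out predictions follow from the single posterior $\Pi_A$ by reweighting with bounded weights.
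\end{remark}

The truncation can be removed for Gaussian priors, at the price of a condition on the population. Let $m_j=x_j^t\beta$, $\ell_j=a_j(y_j-x_j^t\beta)^2/2$ with $C_0^{-1}\le a_j\le C_0$, and $\Pi=N(0,\Lambda^{-1})$. Write $G_B=(\Lambda+\sum_{j\in B}a_jx_jx_j^t)^{-1}$, and let $\hat\beta_B$ be the posterior mean. Define
$$L=1+\max_{S\subset A,\ |S|\le3}\ \max_{j\in S}\big(|y_j-x_j^t\hat\beta_{A\sm S}|+x_j^tG_{A\sm S}x_j\big).$$

\begin{theorem}
Assume (C1), and suppose that $\E L^q=O(n)$ under Poisson sampling for every $q$. Then (\ref{post}) is calibrated.
\end{theorem}

Here $\Yh$ is the ridge regression estimator plus the correction
$$N^{-1}\sum_{i\in A}(\pi_i^{-1}-1)\frac{h_{ii}}{1-h_{ii}}(y_i-x_i^t\hat\beta_A),\qquad h_{ii}=a_ix_i^tG_Ax_i,$$
so only the population totals of $x$ are needed.

\begin{remark}
Let $\pi_j=n/N$ and $a_j=1$. Generate the populations by independent draws of $(x,y)$, with $x\sim N(0,I_p)$ and $y$ bounded but otherwise arbitrarily related to $x$. The condition of Theorem 2 then holds almost surely in two cases. The first is $\limsup p/n<1$ and $\Lambda=n^{-10}I$, which is least squares for practical purposes. The second is $p\ge n$ and $\Lambda=pI$.
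\end{remark}

\section{Approximate Bayesian estimation with general priors}

The horseshoe prior is not log-concave, and log-concavity cannot simply be dropped from Theorem 1.

\begin{example}
Split $U$ into $J$ equal cells and let $x_j$ be the vector of cell indicators. Take $y_j=0$, Poisson sampling with $\pi_j=1/2$, $m_j=x_j^t\beta$ and $\ell_j=m_j^2$. Let $\Pi$ be uniform on the $J$ coordinate vectors. The posterior weight of the $h$th vector is proportional to $e^{-n_h}$, where $n_h$ is the sample count in cell $h$.

With probability tending to one, the smallest count is below all the others by $n^{1/4}$. All leave-one-out and leave-two-out posteriors then select that cell, up to exponentially small errors. Hence $n(\Yh-\Yb)=N/(2J)-\min_hn_h+o_p(1)$ and $V=\min_hn_h/2+o_p(1)$. The studentized error therefore converges to the maximum of $J$ independent standard normal variables. For large $J$ the limiting coverage is arbitrarily close to zero.
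\end{example}

The failure arises because a change in about $\sqrt n$ units can move the posterior from one mode to another. Two small modifications prevent this. Suppose that $|m_j|\le C_0$ and $|\ell_j|\le C_0$. First, for $\delta>0$, define $t(B)\in\mathbb R^N$ and a tilted posterior by
\begin{equation}\label{tilt}
\Pi^\delta_B({\rm d}\beta)\propto\exp\Big\{-\frac{\delta n}N\sum_{j\in U}t_j(B)m_j(\beta)\Big\}\Pi_B({\rm d}\beta),\qquad t_j(B)=\int m_j\,{\rm d}\Pi_B^\delta.
\end{equation}
These equations have a unique solution (Section S5). Second, let $B_\ep$ be obtained by deleting each unit of $B$ independently with probability $\ep$, and use in (\ref{est})--(\ref{post}) the averaged prediction
\begin{equation}\label{bag}
\hat m_j(B)=\E\{t_j(B_\ep)\mid B\}.
\end{equation}

\begin{theorem}
Assume (C1), (C2), $|m_j|\le C_0$ and $|\ell_j|\le C_0$. Let $n^{-1/2+c_1}\le\delta\le1$ for some fixed $c_1>0$, and let $0<\ep\le1/2$ with $1/\ep=n^{o(1)}$. Then (\ref{post}), computed from (\ref{bag}), is calibrated for any $p$, any $x_1,\dots,x_N$ and any prior $\Pi$.
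\end{theorem}

For instance, take $\delta=n^{-1/4}$, $\ep=1/\log n$, and a logistic or clipped linear mean with squared loss. The theorem then covers the untruncated horseshoe, Laplace and spike-and-slab priors, with any hyperprior on their tuning parameters.

\section{Efficiency}

Calibration holds even when the working posterior does not concentrate. When it does concentrate, nothing is lost to first order. Let $m^\circ$ be a nonrandom vector with $\max_j|m_j^\circ|\le C_0$, and let $\Yh^\circ$ be the difference estimator, that is, (\ref{est}) with $\hat m_j=m_j^\circ$. Under Poisson sampling, define
$$e_n=\E\Big[\frac1N\sum_{j\in U}\int\{m_j(\beta)-m_j^\circ\}^2\,\Pi^*({\rm d}\beta)\Big].$$
Here $\Pi^*=\Pi_A$ in the setting of Theorem 1, where we put $\ep=1$, and $\Pi^*=\Pi^\delta_{A_\ep}$ in that of Theorem 3.

\begin{proposition}
In the setting of Theorem 1 or 3, Poisson sampling gives $n\E(\Yh-\Yh^\circ)^2\le Ce_n/\ep$. If $e_n\to0$ and $\ep$ is fixed, then $\sqrt n(\Yh-\Yh^\circ)\to0$ in probability under rejective sampling as well.
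\end{proposition}

No rate is required of $e_n$. If $p$ is fixed and the posterior concentrates at the census least squares fit, $\Yh^\circ$ is the usual linearization of the regression estimator, and we recover the limit of Sugasawa and Kim (2019). Also, ${\rm d}\Pi^\delta_B/{\rm d}\Pi_B\le\exp(2C_0^2\delta n)$. Thus, if $\delta\to0$, the tilt preserves every concentration statement whose exceptional posterior mass is $e^{-cn}$.

\section{Concluding Remarks}

For Poisson and rejective sampling, approximate Bayesian model-assisted inference can be calibrated with no restriction on the dimension or the prior. Examples 1 and 2 show that this requires a change to the original posterior and, for general priors, some stabilization.

Several questions remain. We have not treated stratified or multi-stage designs, which the fixed-$p$ theory reaches through an assumed central limit theorem. The rate (\ref{rate}) is proved only for Poisson sampling and log-concave priors. We do not know whether the averaging in (\ref{bag}) is needed once the tilt is used. Finally, the results concern exact posterior and subsampling expectations, and we have not studied Monte Carlo error or numerical performance.

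\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abadie, A., Ghadiri, M., Jadbabaie, A. and JafariNodeh, M. (2025). Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.

An, Z., Dagdoug, M., Haziza, D. and Till\'e, Y. (2026). Agnostic model-assisted estimation with machine learning for survey data. arXiv:2609.10904.

Bellec, P. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. {\it Ann. Statist.} 49.

Bouhadra, K. and Dagdoug, M. (2026). High-dimensional variance estimation for the generalized regression estimator. arXiv:2607.05570.

Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. {\it J. Mach. Learn. Res.} 2.

Brascamp, H. and Lieb, E. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\it J. Funct. Anal.} 22.

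Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\it Probab. Theory Related Fields} 143.

Chauvet, G. and Goga, C. (2022). Asymptotic efficiency of the calibration estimator in a high-dimensional data setting. {\it J. Statist. Plann. Inference} 217.

Chen, L., Goldstein, L. and Shao, Q.-M. (2011). {\it Normal Approximation by Stein's Method}. Springer.

Chiang, H., Matsushita, Y. and Otsu, T. (2023). Regression adjustment in randomized controlled trials with many covariates. arXiv:2302.00469.

Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. {\it Ann. Statist.} 40.

Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol. 1.

Fava, B. (2026). Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.

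H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. {\it Ann. Math. Statist.} 35.

Jiang, K., Mukherjee, R., Sen, S. and Sur, P. (2025). A new central limit theorem for the augmented IPW estimator. {\it Ann. Statist.} 53.

Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. {\it Biometrika} 108.

Lu, X., Yang, F. and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. {\it J. Econometrics} 249.

Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. {\it J. Combin. Theory A} 77.

Privault, N. (2008). Stochastic analysis of Bernoulli processes. {\it Probab. Surv.} 5.

Soloff, J., Barber, R. and Willett, R. (2024). Bagging provides assumption-free stability. {\it J. Mach. Learn. Res.} 25.

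Song, D. (2025). Neumann-series corrections for regression adjustment in randomized experiments. arXiv:2511.08539.

Sugasawa, S. and Kim, J. K. (2019). An approximate Bayesian approach to model-assisted survey estimation with many auxiliary variables. arXiv:1906.04398.

Ta, T., Shao, J., Li, Q. and Wang, L. (2020). Generalized regression estimators with high-dimensional covariates. {\it Statist. Sinica} 30.

{\it The variance of cross-validation in the proportional regime: exact laws and critical learners}. Preprint, arXiv:2612.41595.

Wager, S., Du, W., Taylor, J. and Tibshirani, R. (2016). High-dimensional regression adjustments in randomized experiments. {\it Proc. Natl. Acad. Sci.} 113.

Wang, Z., Kim, J. K. and Yang, S. (2018). Approximate Bayesian inference under informative sampling. {\it Biometrika} 105.

Wu, E. and Gagnon-Bartsch, J. (2018). The LOOP estimator: adjusting for covariates in randomized experiments. {\it Eval. Rev.} 42.
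\par}

\newpage
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

Unless stated otherwise, expectations refer to Poisson sampling. The symbol $\lesssim$ hides constants that depend only on $C_0$. For vectors, matrices and three-way arrays, $|\cdot|$ is the Euclidean norm of all entries. For matrices, $\|\cdot\|$ is the operator norm. For arrays,
$$\|X\|^2=\sup_{|v|=1}\sum_{i,j}\Big(\sum_kX_{ijk}v_k\Big)^2.$$

\section{Normal approximation under Poisson sampling}

Put $\lambda_j=\pi_j/(1-\pi_j)$ and $\xi_j=(I_j-\pi_j)/(1-\pi_j)$. For a function $G$ of the sample, put
$$D_jG=G(A\cup j)-G(A\sm j),\qquad \cE(G)=\E\sum_{j\in A}|D_jG|^2.$$
Conditioning on the other indicators and the Efron--Stein inequality give, respectively,
\begin{equation}\label{dual}
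\E(\xi_jG)=\E(I_jD_jG),\qquad \Var(G)\le\cE(G).
\end{equation}

By \emph{scores} we mean functions $s_j(A)$, $j\in U$, such that $s_j$ does not depend on $I_j$. For $i,j,k\in A$, set $M_{ij}=D_js_i$ and $T_{ijk}=D_kD_js_i$, with value zero when two indices coincide. Let $s=(s_i)_{i\in A}$, define $V$ by (\ref{V}), and put
$$F=\sum_{j\in U}\xi_js_j,\qquad S=\sum_{i\in A}s_i,\qquad\sigma^2=\E F^2.$$
The scores (\ref{scores}) give $F=n(\Yh-\Yb)$. Our bounds are in terms of
\begin{gather*}
\kappa=1+\max_{i\in A}|s_i|+\|M\|+\|T\|,\qquad h^2=|A|+|s|^2+|M|^2+|T|^2,\\
H=\E h^2,\qquad\Gamma=\E(\kappa^2h^2).
\end{gather*}

\begin{lemma}
We have $\E F=0$, $\sigma^2=\E V$, $\cE(F)\lesssim H$ and $\cE(V)+\cE(S)\lesssim\Gamma$. For $K>0$, let $\rho=\E\sum_{i\in A}s_i^21\{|s_i|>K\}$, so that $\rho\le\Gamma/K^2$. For any function $f$ with bounded Lipschitz derivative,
\begin{equation}\label{stein}
|\E Ff(F)-\sigma^2\E f'(F)|\lesssim\|f'\|_\infty\big(\sqrt\Gamma+\sqrt{H\rho}\big)+\|f''\|_\infty\big(\sqrt{H\Gamma}+KH\big).
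\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dual}), $\E(FG)=\E\sum_{i\in A}s_iD_iG$. In particular, $\E F=0$. Also,
\begin{equation}\label{DF}
D_iF=\frac{s_i}{1-\pi_i}+\sum_{j\ne i}\xi_jD_is_j.
\end{equation}
Let $\Psi$ be any function of the sample. Note that $D_is_j$ does not depend on $I_j$, and that for $i\ne j$ in $A$,
$$D_j(\Psi s_i)=\Psi M_{ij}+(s_i-M_{ij})D_j\Psi.$$
Applying (\ref{dual}) to each $\xi_j$ in (\ref{DF}) therefore gives
\begin{equation}\label{key}
\E\Big(\Psi\sum_{i\in A}s_iD_iF\Big)=\E(\Psi V)+\E\sum_{j\in A}u_jD_j\Psi,\qquad u_j=\sum_{i\in A}M_{ji}(s_i-M_{ij}).
\end{equation}
Taking $\Psi=1$ yields
\begin{equation}\label{iso}
\sigma^2=\E V\lesssim\E(|s|^2+|M|^2).
\end{equation}
Apply (\ref{iso}) on $U\sm i$ to the scores $D_is_j$, multiply by $\pi_i$ and sum over $i$. With (\ref{DF}), this gives $\cE(F)\lesssim H$.

For $k\in A$, we have $D_kS=s_k+\sum_iM_{ik}$ and
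$$D_kV=\frac{s_k^2}{1-\pi_k}+\sum_i\frac{2s_iM_{ik}-M_{ik}^2}{1-\pi_i}+2\sum_iM_{ik}M_{ki}+\sum_{i,j}(2M_{ji}-T_{jik})T_{ijk}.$$
Each term, as a vector indexed by $k$, has norm $\lesssim\kappa h$. For the terms linear in $M_{ik}$ or $T_{ijk}$ with coefficients free of $k$, this follows from the definition of $\|\cdot\|$. For the quadratic terms, use the Cauchy--Schwarz inequality and the fact that each row or column of $M$, and each slice $T_{\cdot\cdot k}$, has Euclidean norm at most $\kappa$. Thus $\cE(V)+\cE(S)\lesssim\Gamma$. The same argument gives $|u|\lesssim\kappa h$.

Finally, for $i\in A$, we have $D_if(F)=f'(F)D_iF+R_i$, where
$$|R_i|\le\min\{\|f''\|_\infty(D_iF)^2,\ 2\|f'\|_\infty|D_iF|\}.$$
Use the first bound when $|s_i|\le K$ and the second otherwise. This gives
$$\E\sum_{i\in A}|s_iR_i|\lesssim\|f''\|_\infty KH+\|f'\|_\infty\sqrt{H\rho}.$$
Now take $\Psi=f'(F)$ in (\ref{key}). Its last term is $\lesssim\|f''\|_\infty\sqrt{H\Gamma}$ in absolute value, and $|\E\Psi(V-\sigma^2)|\lesssim\|f'\|_\infty\sqrt\Gamma$. This proves (\ref{stein}).
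\end{proof}

\section{Rejective sampling and a criterion for calibration}

Let $Y=(|A|-n)/\sqrt d$ and $p_r=\Pr(|A|=r)$, and note that $d\asymp n$. We use the local limit theorem for sums of independent indicators (see Pitman, 1997): as $d\to\infty$,
$$\sup_r\big|\sqrt d\,p_r-\phi\{(r-n)/\sqrt d\}\big|\to0,$$
where $\phi$ is the standard normal density.

\begin{lemma}
Let $|\Psi|\le1$, $n^{-1/2}\le\eta\le1$ and $w=\exp\{-Y^2/(2\eta^2)\}$. For large integer $n$, we have $\E w\gtrsim\eta$ and
$$\Big|\E(\Psi\mid|A|=n)-\frac{\E(\Psi w)}{\E w}\Big|\lesssim\eta^{1/2}\{1+\cE(\Psi)\}^{1/2}.$$
\end{lemma}

\begin{proof}
Let a subscript $r$ denote conditioning on $|A|=r$. Put $\psi_r=\E_r\Psi$ and $\Omega(A)=\sum_{j\notin A}\lambda_j$. Deleting a uniformly chosen unit from a sample of size $r+1$ gives the law of a sample of size $r$, reweighted by $\Omega/\E_r\Omega$. Moreover, $\E_r\Omega=(r+1)p_{r+1}/p_r$. Hence
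$$\psi_{r+1}-\psi_r=\E_{r+1}\Big(\frac1{r+1}\sum_{i\in A}D_i\Psi\Big)+\frac{\Cov_r(\Psi,\Omega)}{\E_r\Omega}.$$
In the range $|r-n|\le\sqrt d+1$ we have $p_r\asymp n^{-1/2}$, and so $\E_r\Omega\asymp n$. Also $\sum_rp_r\Var_r(\Omega)\le\Var(\Omega)\lesssim n$. Squaring and summing over $|r-n|\le\sqrt d$ gives
$$\sum_r|\psi_{r+1}-\psi_r|^2\lesssim n^{-1/2}\{1+\cE(\Psi)\}.$$
By the Cauchy--Schwarz inequality,
$$|\psi_r-\psi_n|^2\lesssim d^{-1/2}|r-n|\{1+\cE(\Psi)\}$$
in this range. Outside it the same bound holds because $|\Psi|\le1$. The local limit theorem gives $\E w\gtrsim\eta$ and $\E(|Y|^{1/2}w)\lesssim\eta^{3/2}$, and averaging over $r$ completes the proof.
\end{proof}

\begin{lemma}
Suppose that the scores (\ref{scores}) satisfy $H\le n^{1+o(1)}$ and $\Gamma=O(n^{2-4c})$ for some $c\in(0,1/4]$. Then (\ref{post}) is calibrated under either design.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\E e^{{\rm i}tF}$. Take $K=n^{1/2-c}$ and $f(x)=e^{{\rm i}tx}$ in (\ref{stein}). Then
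$$|\varphi'(t)+\sigma^2t\varphi(t)|\le n^{-c+o(1)}(n|t|+n^{3/2}t^2),$$
and integration gives
\begin{equation}\label{cf}
|\varphi(t)-e^{-\sigma^2t^2/2}|\le n^{-c+o(1)}(1+\sqrt n|t|)^3.
\end{equation}
The same bound applies to $t_1F+t_2(|A|-n)$ whenever $|t_1|+|t_2|=1$. Indeed, this variable has scores $t_1s_j+t_2(1-\pi_j)$, whose $\kappa$ and $h$ are at most twice those of $s$.

Put $b=0$ for Poisson sampling. For rejective sampling put $b=\E S/d=\Cov(F,|A|)/d$, so that $|b|\le\sigma/\sqrt d\le n^{o(1)}$. Define
$$\tau^2=\sigma^2-b^2d,\qquad\omega^2=\max(\tau^2,n/\log n),\qquad\theta=\tau/\omega,\qquad X=\frac{F-b(|A|-n)}\omega.$$
Under the actual design, $X=F/\omega$. For Poisson sampling, (\ref{cf}) gives $\E e^{{\rm i}zX}-e^{-\theta^2z^2/2}\to0$ for each $z$.

For rejective sampling, $X$ and $Y$ are uncorrelated under the Poisson law. Thus, for fixed $z$,
$$|\E e^{{\rm i}(zX+tY)}-e^{-(\theta^2z^2+t^2)/2}|\le n^{-c+o(1)}(1+|t|)^3.$$
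Take $\eta=n^{-c/5}$ and integrate over $t\sim N(0,\eta^{-2})$. Using also the case $z=0$, we find
$$\E(e^{{\rm i}zX}w)/\E w=e^{-\theta^2z^2/2}+O(n^{-c+o(1)}\eta^{-4}).$$
Since $\cE(e^{{\rm i}zX})\le n^{o(1)}$, Lemma S2 gives the same conclusion as for Poisson sampling.

Next let $\Psi=\min(1,|V-\sigma^2|/n^{1-c})$. By Lemma S1, $\E\Psi=O(n^{-c})$ and $\cE(\Psi)=O(1)$. By Lemma S2, $\E_n\Psi=O(\eta^{1/2}+n^{-c}/\eta)=o(1)$. So $V-\sigma^2=o_p(n^{1-c})$ under either design, and likewise $S-\E S=o_p(n^{1-c})$. It follows that $W-\tau^2=o_p(n/\log n)$, and so $n^2\Vh/\omega^2\to1$ in probability.

Along any subsequence on which $\theta$ converges, $(\Yh-\Yb)/\Vh^{1/2}$ therefore tends to a centered normal law with variance $\lim\theta^2\le1$. This proves (i). If $\Pr(W\ge n/\log n)\to1$, then $\theta\to1$, which proves (ii).
\end{proof}

\section{Proof of Theorem 1}

\begin{lemma}
Let $P$ and $Q$ be matrices, and let $X$ be an array.
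\begin{itemize}
\item[(a)] A matrix with entries bounded in absolute value by $|P_{ij}Q_{ij}|$ has norm at most $\|P\|\|Q\|$. So do the arrays $(P_{ij}Q_{ik})$, $(P_{ij}Q_{jk})$ and $(P_{ik}Q_{jk})$.
\item[(b)] If $|\mu_{ijk}-\mu'_{ij}\mu''_k|\le Z_{ijk}$, then
$$\|(X_{ijk}\mu_{ijk})\|\le\Big\{\max|\mu'|\max|\mu''|+\max_{i,j}\Big(\sum_kZ_{ijk}^2\Big)^{1/2}\Big\}\|X\|.$$
\end{itemize}
In particular, setting the entries with coinciding indices to zero increases a norm by at most a constant factor.
\end{lemma}

\begin{proof}
In (a), the absolute row and column sums of the matrix are at most $\|P\|\|Q\|$. Contracting the arrays with $v$ gives ${\rm diag}(Qv)P$, $P\,{\rm diag}(Qv)$ and $P\,{\rm diag}(v)Q^t$, each of Euclidean norm at most $\|P\|\|Q\||v|$.

In (b), the part with multiplier $\mu'_{ij}\mu''_k$ is immediate. For the rest,
$$\sum_{i,j}\Big(\sum_k|X_{ijk}v_k|Z_{ijk}\Big)^2\le\max_{i,j}\sum_kZ_{ijk}^2\cdot\sum_kv_k^2|X_{\cdot\cdot k}|^2,$$
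and $|X_{\cdot\cdot k}|\le\|X\|$. For the last claim, take $\mu'_{ij}=1\{i\ne j\}$, $\mu''=1$ and $Z_{ijk}=1\{k\in\{i,j\}\}$. For matrices it is clear.
\end{proof}

We show that $\|M\|+\|T\|\lesssim1$ for every sample $A$. Write $\langle\cdot\rangle$ and ${\rm var}$ for the mean and variance under $\Pi_A$, and let $z_i=x_i^t\beta$ for $i\in A$.

Linear images of log-concave measures are log-concave. So the posterior law of $z=(z_i)$ is a log-concave measure multiplied by $\exp\{-\sum_iL_i(z_i)\}$, where $L_i''\ge C_0^{-1}$. The inequality of Brascamp and Lieb (1976), applied on the affine hull of the support, gives
$${\rm var}\,g(z)\le C_0\langle|\nabla g|^2\rangle.$$
Let $\varphi_i(z_i)$ and $\psi_i(z_i)$ be centered functions with derivatives $\lesssim1$. For a vector $v$ and a matrix $X$, we obtain
\begin{equation}\label{poin}
{\rm var}\Big(\sum_iv_i\varphi_i\Big)\lesssim|v|^2,\qquad{\rm var}\Big(\sum_{i,j}X_{ij}\varphi_i\psi_j\Big)\lesssim|X|^2.
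\end{equation}
For the second bound, the $i$th partial derivative is $\varphi_i'\sum_jX_{ij}\psi_j+\psi_i'\sum_jX_{ji}\varphi_j$, and we apply the first bound to each sum.

Define
$$f_i=e^{\ell_i}/\langle e^{\ell_i}\rangle,\qquad\bar f_i=f_i-1,\qquad g_i=-\nu_i\{m(z_i)-\hat m_i(A\sm i)\}f_i.$$
Then $f_i\asymp1$, and $\bar f_i$ and $g_i$ are centered functions of $z_i$ with values and derivatives $\lesssim1$. Deleting a set of units reweights $\Pi_A$ by the product of their $f_i$. Put
$$P_{ij}=\langle g_i\bar f_j\rangle,\quad Q_{ij}=\langle\bar f_i\bar f_j\rangle,\quad P_{ijk}=\langle g_i\bar f_j\bar f_k\rangle,\quad Q_{ijk}=\langle\bar f_i\bar f_j\bar f_k\rangle.$$
By (\ref{poin}) and the Cauchy--Schwarz inequality, these two matrices and two arrays have norm $\lesssim1$. Also $\sum_kQ_{ijk}^2\lesssim{\rm var}(\bar f_i\bar f_j)\lesssim1$. The normalizing constants
$$d_{ij}=\langle f_if_j\rangle=1+Q_{ij},\qquad d_{ijk}=\langle f_if_jf_k\rangle=d_{ij}+Q_{ik}+Q_{jk}+Q_{ijk}$$
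are $\asymp1$. For distinct $i,j,k$, reweighting gives
$$s_i(A\sm j)-s_i(A)=\frac{P_{ij}}{d_{ij}},\qquad s_i(A\sm\{j,k\})-s_i(A)=\frac{P_{ij}+P_{ik}+P_{ijk}}{d_{ijk}}.$$
Hence $M_{ij}=-P_{ij}+P_{ij}Q_{ij}/d_{ij}$, and Lemma S4(a) gives $\|M\|\lesssim1$. Further,
$$T_{ijk}=\frac{P_{ijk}}{d_{ijk}}-\frac{P_{ij}(Q_{ik}+Q_{jk}+Q_{ijk})}{d_{ij}d_{ijk}}-\frac{P_{ik}(Q_{ij}+Q_{jk}+Q_{ijk})}{d_{ik}d_{ijk}}.$$
Each of these seven terms is a multiplier times one of the arrays
$$P_{ijk},\quad Q_{ijk},\quad P_{ij}Q_{ik},\quad P_{ij}Q_{jk},\quad P_{ik}Q_{ij},\quad P_{ik}Q_{jk},$$
all of which have norm $\lesssim1$. Each multiplier differs from a bounded function of $(i,j)$ by $O(|P_{ik}|+|Q_{ik}|+|Q_{jk}|+|Q_{ijk}|)$. The squares of these errors have a bounded sum over $k$. Lemma S4(b) therefore gives $\|T\|\lesssim1$.

It follows that $h^2\lesssim\sum_{i\in A}(1+y_i^2)$ and $\kappa\lesssim1+\max_{i\in A}|y_i|$. By (C1) and (C2), $\E h^4\lesssim n^2$ and $\E\kappa^4\lesssim n$. So $H\lesssim n$ and $\Gamma\lesssim n^{3/2}$, and Lemma S3 applies.

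If $y$ is bounded, then $\Gamma\lesssim n$, and $\rho=0$ for some $K\lesssim1$. For a 1-Lipschitz test function, Stein's equation has a solution $f$ with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$ (Chen et al., 2011, Lemma 2.4). Applying (\ref{stein}) to $f(x/\sigma)/\sigma$ bounds the Wasserstein distance by a multiple of $\sqrt n/\sigma^2+n/\sigma^3$. This is $\lesssim n/\sigma^3$, because $\sigma^2\lesssim n$. Since $\sigma^2=n^2v$ and $\Var(V)\lesssim n$, we obtain (\ref{rate}). \qed

\section{Proofs of Theorem 2 and Remark 2}

Absorb $\sqrt{a_j}$ into $(x_j,y_j)$, which changes $\nu_j$ and $L$ by bounded factors. In this proof, $O(\cdot)$ hides a fixed power of $L$. Let $X_A$ have rows $x_i^t$, $i\in A$, and put
$$R=(I+X_A\Lambda^{-1}X_A^t)^{-1},\qquad e=Ry_A,$$
so that $\|R\|\le1$. By the formulas for Gaussian conditioning, the residuals of a set $J\subset A$ from the fit to $A\sm J$ form the vector $R_{JJ}^{-1}e_J$. Moreover, $R_{JJ}^{-1}=I+X_JG_{A\sm J}X_J^t$. Thus $\|R_{JJ}^{-1}\|=O(1)$ for $|J|\le3$, and $e_i=O(1)$.

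Comparing $J=\{i\}$ with $J=\{i,j\}$ gives $M_{ij}=\nu_iR_{ij}\theta_{ij}$, where
$$\theta_{ij}=u_{ij}e_i+u'_{ij}e_j,\qquad u'_{ij}=\frac1{R_{ii}R_{jj}-R_{ij}^2},\qquad u_{ij}=-\frac{R_{ij}u'_{ij}}{R_{ii}}.$$
As $\theta_{ij}=e_j/(R_{ii}R_{jj})+O(|R_{ij}|)$, Lemma S4(a) gives $\|M\|=O(1)$.

Deleting $k$ replaces $R$ by $R-R_{\cdot k}R_{k\cdot}/R_{kk}$ and $e$ by $e-R_{\cdot k}e_k/R_{kk}$. The new $2\times2$ blocks are Schur complements of $3\times3$ blocks of $R$, so their inverses are still $O(1)$. Therefore $\theta_{ij}$ becomes
$$\theta^{(k)}_{ij}=\theta_{ij}-(u_{ij}R_{ik}+u'_{ij}R_{jk})e_k/R_{kk}+O(R_{ik}^2+R_{jk}^2),$$
and
$$T_{ijk}=\nu_iR_{ij}(\theta_{ij}-\theta_{ij}^{(k)})+\nu_iR_{ik}R_{jk}\theta^{(k)}_{ij}/R_{kk}.$$
This is a combination of $R_{ij}R_{ik}$, $R_{ij}R_{jk}$ and $R_{ik}R_{jk}$. The multipliers have the form $\mu'_{ij}\mu''_k+O(|R_{ik}|+|R_{jk}|)$ with $\mu',\mu''=O(1)$. Lemma S4 gives $\|T\|=O(1)$.

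Thus $\kappa$ and $h^2/|A|$ are bounded by a multiple of a fixed power of $L$. By the hypothesis, every fixed moment of $L$ is $n^{o(1)}$. Hence $H,\Gamma\le n^{1+o(1)}$, and Lemma S3 applies. \qed

\medskip
For Remark 2, work under the joint law of the population and the sample. Fix $J$ with $|J|\le3$ and put $B=A\sm J$. In the first case, the smallest eigenvalue of $X_B^tX_B$ is at least a positive multiple of $n$, outside an event of probability exponentially small in $n$. This follows from the bound $\Pr(s_{\min}\le\sqrt r-\sqrt p-t)\le e^{-t^2/2}$ for an $r\times p$ standard Gaussian matrix (Davidson and Szarek, 2001). On that event, $\|G_B\|\le n^{10}$. In the second case, $\|G_B\|\le1/p$.

In both cases, $\max(n,p)\|G_B\|$ and $|\hat\beta_B|^2\le\|G_B\||y_B|^2$ have bounded moments of all orders. For $j\in J$, $x_j$ is independent of $(G_B,\hat\beta_B)$. So each term in the definition of $L$ has bounded moments, and summing over $J\subset A$ gives $\E L^q\le C_qn^3$ for every $q$. By Markov's inequality with exponent 5, the design expectation of $L^q$ exceeds $n$ with probability $O(n^{-2})$. The Borel--Cantelli lemma completes the argument.

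\section{Proof of Theorem 3}

{\it Step 1: stability.} Brouwer's theorem on $[-C_0,C_0]^N$ gives a solution of (\ref{tilt}). Let $(t,\mu)$ and $(t',\mu')$ be solutions for $B$ and $B'$. The symmetrized Kullback--Leibler divergence is nonnegative, so
$$0\le\int\log\frac{{\rm d}\mu}{{\rm d}\mu'}\,{\rm d}(\mu-\mu')\le-\frac{\delta n}N|t-t'|^2+2C_0|B\triangle B'|.$$
This proves uniqueness. By (C1), it also gives
\begin{equation}\label{stab}
\sum_{j\in U}\lambda_j\{t_j(B)-t_j(B')\}^2\lesssim|B\triangle B'|/\delta.
\end{equation}

{\it Step 2: Euclidean norms.} Give each $j\in U$ an independent indicator $b_j$ with $\Pr(b_j=0)=\ep$. Put
$$B=\{j\in A:b_j=1\},\qquad G_i=-\nu_it_i(B\sm i),\qquad\chi_j=1-(1-b_j)/\ep.$$
Then $s_i=\nu_iy_i+\E(G_i\mid A)$. For distinct $i,j,k\in A$,
\begin{equation}\label{four}
M_{ij}=\E(\chi_jG_i\mid A),\qquad T_{ijk}=\E(\chi_j\chi_kG_i\mid A).
\end{equation}
The $\chi_j$ are independent and centered, with variance at most $1/\ep$. Bessel's inequality gives $|M|^2+|T|^2\lesssim|A|/\ep^2$. Hence $\E h^4\lesssim n^2/\ep^4$.

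{\it Step 3: operator norms.} Color each unit red or blue by an independent fair coin. Let $b'_j=b_j$ for red units, and let $b'_j$ be an independent copy of $b_j$ for blue units. Define $B'$, $G_i'$ and $\chi_j'$ from $b'$. Let $\cH$ be generated by $A$, the colors and the $b_j$ of the red units. For $i,k\in A$, put
$$J_{ik}=1\{k\text{ blue}\}\E(\chi_kG_i\mid\cH),\qquad \Xi=\sum_{i\in A}G_iG_i'.$$
Since $G_i$ does not depend on $b_i$, (\ref{four}) gives, for all indices,
$$M=2\E(J\mid A),\qquad T_{ijk}=4\E(1\{j\text{ red}\}\chi_jJ_{ik}\mid A).$$
The variables $1\{j\text{ red}\}\chi_j$ are orthogonal, so Bessel's inequality yields
$$\|M\|^2+\|T\|^2\lesssim\ep^{-1}\E(\|J\|^2\mid A).$$
Given $\cH$, the vectors $b$ and $b'$ are independent and identically distributed. Thus, for blue $k$ and $l$,
$$(J^tJ)_{kl}=\E(\chi_k\chi_l'\,\Xi\mid\cH).$$
These products $\chi_k\chi_l'$ are centered and orthogonal given $\cH$. Bessel's inequality now gives $\|J\|^4\le|J^tJ|^2\le\ep^{-2}\Var(\Xi\mid\cH)$. Therefore
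\begin{equation}\label{op}
\E(\|M\|^4+\|T\|^4)\lesssim\ep^{-4}\Var(\Xi).
\end{equation}

{\it Step 4: concentration of $\Xi$.} With $u_j=G_jG_j'$, write
$$\Xi=\sum_{j\in U}\xi_ju_j+\Xi_0,\qquad\Xi_0=\sum_{j\notin A}\lambda_j\nu_j^2t_j(B)t_j(B').$$
Given $(b,b')$, the $u_j$ are bounded scores. Since $D_ku_j$ does not depend on $I_j$, (\ref{iso}) and (\ref{stab}) give
$$\E\Big(\sum_j\xi_ju_j\Big)^2\lesssim n+\sum_k\pi_k\,\E\sum_{j\notin A\cup k}\lambda_j(D_ku_j)^2\lesssim n/\delta.$$

The variable $\Xi_0$ is a function of the independent states $(I_j,I_jb_j,I_jb_j')$. The $j$th state is zero with probability $1-\pi_j$. By (\ref{stab}) and $\sum_j\lambda_j\lesssim n$, changing $r$ states changes $\Xi_0$ by $\lesssim r+(nr/\delta)^{1/2}$.

Let $g$ be the Hamming distance from the vector of states to the set where $\Xi_0$ is at most its median. The Efron--Stein inequality gives $\Var(g)\le\sum_j\pi_j=n$. As $\Pr(g=0)\ge1/2$, it follows that $\E g^2\le3n$. Thus
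$$\E(\Xi_0-{\rm median})_+^2\lesssim\E g^2+(n/\delta)\E g\lesssim n^{3/2}/\delta.$$
The negative part is handled in the same way. Hence $\Var(\Xi)\lesssim n^{3/2}/\delta$.

By (\ref{op}) and (C2), $\E\kappa^4\lesssim\ep^{-4}n^{3/2}/\delta$. Together with Step 2, this gives
$$H\le n^{1+o(1)},\qquad\Gamma\lesssim\ep^{-4}\delta^{-1/2}n^{7/4}\le n^{2-c_1/2+o(1)}.$$
Lemma S3 completes the proof. \qed

\section{Proofs of Proposition 1 and Example 1}

The variable $\Delta=n(\Yh-\Yh^\circ)$ has scores $\tilde s_i=\nu_i\{m_i^\circ-\hat m_i(A\sm i)\}$, with the same $M$ and $T$ as before. We claim that $\tilde s_i^2+\sum_jM_{ij}^2\lesssim q_i/\ep$ for $i\in A$, where $q_i$ is defined as follows.

In the setting of Theorem 1, take $q_i=\int(m_i-m_i^\circ)^2{\rm d}\Pi_{A\sm i}$. By (\ref{poin}),
$$\sum_jM_{ij}^2\lesssim\sum_jP_{ij}^2\lesssim\langle g_i^2\rangle\lesssim q_i.$$
In the setting of Theorem 3, take $q_i=\E[\{t_i(B\sm i)-m_i^\circ\}^2\mid A]$, and apply Bessel's inequality to (\ref{four}). In both cases $\tilde s_i^2\lesssim q_i$ by Jensen's inequality.

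Since $q_i$ does not depend on $I_i$,
$$\E\sum_{i\in A}q_i=\E\sum_{i\notin A}\lambda_iq_i\lesssim ne_n.$$
The first assertion now follows from (\ref{iso}). For the second, let $\Psi=\min(1,|\Delta|/\sqrt n)$. Then $\E\Psi\to0$, and $\cE(\Psi)=O(1)$ by Lemma S1. Lemma S2 gives $\E_n\Psi=O(\eta^{1/2}+\E\Psi/\eta)$, and we let $\eta\to0$ slowly. \qed

\medskip
In Example 1, $n\asymp pk$, $p/k\to\infty$ and $\log p=o(k)$. With probability tending to one, every cell has between $k/8$ and $k$ sampled units of each type. We work on this event when describing the posterior.

The posterior mean is the regression estimator, which is the average of the $p+1$ independent weighted cell means. If a cell has $n_1$ sampled ones and $n_0$ sampled zeros, put $u=2n_1/k-1$ and $v=4n_0/k-1$. These are independent and centered, with variances $1/k$ and $3/k$. The cell mean, set to zero for an empty cell, is
$$\frac{1+u}{2+u+v}=\frac12+\frac{u-v}4-\frac{u^2-v^2}8+O(|u|^3+|v|^3).$$
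The average therefore exceeds $\Yb=1/2$ by $\{1+o(1)\}/(4k)+O_p(n^{-1/2})$, and $1/k\gg n^{-1/2}$.

In the posterior of Sugasawa and Kim (2019), the cell means are independent normal variables with sandwich variances $O(1/k)$. Given them, $\Yb$ is normal. Its conditional mean is an affine function of the cell means with coefficients $O(1/p)$. Its conditional variance has posterior expectation $O(1/n)$. The posterior variance is thus $O(1/n)$. By Chebyshev's inequality, the credible interval lies within $O(n^{-1/2})$ of the posterior mean, and so it misses $\Yb$ with probability tending to one. \qed

\end{document}
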